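\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\Fh}{\widehat{F}}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Kinky handles, End Floer homology and an exotic $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 57R58; Secondary 57K40, 57R55}

\begin{abstract}
We give a short proof of Gadgil's theorem that some smooth manifold
homeomorphic to $\R^4$ has non-zero End Floer homology. A handle slide
and a dimension count in the surgery exact triangle show that a Floer
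class survives every stage of a suitable Casson handle. The result holds
over the integers, with or without twisted coefficients.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof that End Floer homology, the invariant
of open $4$-manifolds introduced by Gadgil~\cite{Ga}, detects an exotic
$\R^4$. We begin with his definitions.

Let $X$ be a smooth, oriented, open $4$-manifold with one end. Suppose it is
exhausted by compact submanifolds $K_i\subset\inter K_{i+1}$ with connected
boundaries $M_i$, and put $W_{ij}=K_j-\inter K_i$. Fix a $Spin^c$ structure
$\s$ on the complement of a compact set. For large $i$ we have the groups
$HF^+_{red}(M_i,\s)$, the cokernels of $HF^\infty\to HF^+$ with integer
coefficients. Between them are the cobordism maps $F_{W_{ij},\s}$, which are
defined up to sign.

\begin{definition}
A cobordism $W$ from $M$ to $M'$ is \emph{admissible} if the restriction
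$H^1(W)\to H^1(M')$ is onto, and an exhaustion is admissible if all the
$W_{ij}$ are. In that case the \emph{End Floer homology} $HE(X,\s)$ is the
direct limit of the groups $HF^+_{red}(M_i,\s)$ under the maps
$F_{W_{i,i+1},\s}$. Given a closed $2$-form $\omega$ outside a compact set,
the same limit with $\omega$-twisted coefficients in $\Z[\R]$, as
in~\cite{OSgenus}, is denoted $\underline{HE}(X,\s)$.
\end{definition}

For completeness, here is Gadgil's reason why the exhaustion does not
matter. If $W_{i,i+1}$ is admissible, then by Mayer--Vietoris a $Spin^c$
structure on $W_{ij}$ is determined by its restrictions to $W_{i,i+1}$ and
$W_{i+1,j}$. The composition law of~\cite{OSfour} then has a single term. So
when consecutive cobordisms are admissible, $F_{W_{ij},\s}$ is the composite
of the consecutive maps up to a unit, and passing to a subsequence preserves
the limit. Now any two admissible exhaustions have subsequences that
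interleave. In the interleaved exhaustion, every consecutive cobordism after
the first is the final part of an admissible cobordism, and so is admissible.

Both invariants vanish for the standard $\R^4$, since $HF^+_{red}(S^3)=0$.
We prove the following, which contains~\cite[Theorem~1.6]{Ga}.

\begin{theorem}\label{main}
There are a smooth $4$-manifold $X$ homeomorphic to $\R^4$ with an admissible
exhaustion, a compact set $K\subset X$ and a $Spin^c$ structure $\s$ on $X-K$
such that $HE(X,\s)\neq0$. Moreover, $\underline{HE}(X,\s)\neq0$ with
$\omega$-twisted coefficients for every closed $2$-form $\omega$ on $X-K$.
\end{theorem}

As in~\cite{DF,BG,Ga}, the manifold $X$ is the interior of a slice disc
complement with a Casson handle attached. The difficulty is to show that one
class survives infinitely many cobordisms, and two methods for this are known.
Gadgil makes the end symplectic, using a taut foliation, the
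Eliashberg--Thurston theorem and Stein Casson handles. He then closes up each
finite stage with symplectic caps and applies the non-vanishing theorem for
closed symplectic manifolds. Eli~\cite{El} gives a variant of this argument.
Eli, Hom and Lidman~\cite{EHL} work over $\Z/2$ and compute the three terms of
an exact triangle at each stage, using the knot Floer complexes of iterated
Whitehead doubles; Chen~\cite{Ch} builds on their computation. The arguments
of~\cite{Ga,EHL} apply to all non-trivial slice knots, and \cite{EHL} also
distinguishes infinitely many exotic $\R^4$'s. We do not reprove these further
results.

Our proof uses no symplectic structure and no closed $4$-manifold, and it
computes nothing about the Floer homology of $M_j$ for $j>1$. We strengthen
the statement to be proved: the class should remain non-zero even after
$(-1)$-framed $2$-handles are attached to the tips of the Casson tower. This
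stronger statement passes from each stage to the next by a handle slide
(Proposition~\ref{step}). Apart from formal properties of Floer homology, we
need one standard fact about surgery on the granny knot and one about surgery
on the square knot.

The closest earlier work is~\cite{EHL}, which already uses the exact triangle
and untwisted coefficients for this problem. Lemma~\ref{cap} is a relative
form of the familiar passage from a fishtail neighbourhood to a cusp
neighbourhood~\cite[Chapter~8]{GS}. The idea of controlling Casson towers by
embedding them in better understood manifolds appears in the work of
Bi\v{z}aca and Gompf~\cite{BG}, who use elliptic surfaces.

\section{Kinky handles and their cobordisms}\label{kinky}

All manifolds are smooth and oriented, and closed $3$-manifolds are connected.
For a framed link $L$ in a closed $3$-manifold $M$, let $W(L)$ be the
cobordism obtained by attaching $2$-handles to $M\times[0,1]$ along
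$L\times\{1\}$. Let $L_-$ be $L$ with every framing lowered by one.

Throughout, $J$ is the connected sum of two right-handed trefoils. We write
$L\#J$ for the framed link obtained by summing each component of $L$ with a
$0$-framed copy of $J\subset S^3$.

We use the standard Kirby diagram of a kinky handle, that is, a self-plumbed
$2$-handle; see~\cite[Section~2]{Fr} or~\cite[Chapter~6]{GS}. Draw
$S^1\times B^3$ as a dotted unknot, and let $c_0$ be the untwisted, positively
clasped Whitehead double of a meridian. Thus $c_0$ and the dotted circle form
a Whitehead link. The kinky handle with two positive kinks is the boundary sum
of pairs
$$(H,c)=(S^1\times B^3,c_0)\,\natural\,(S^1\times B^3,c_0).$$
Its attaching circle is $c=c_0\#c_0$ with framing $0$. Its two \emph{tips} are
small $0$-framed meridians of the two dotted circles. The tips form a basis of
$H_1(H)$, and $c$ is null-homologous in $H$.

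Let $C(L)$ be the cobordism from $M$ to a $3$-manifold $M'$ obtained by
attaching a copy of $H$ to $M\times[0,1]$ along each component of
$L\times\{1\}$, matching the framings. The tips of these copies form a framed
link $L'\subset M'$.

\begin{lemma}\label{cap}
The composite cobordism $C(L)\cup_{M'}W(L'_-)$ is diffeomorphic to $W(L\#J)$
relative to $M$.
\end{lemma}
\begin{proof}
Attach $(-1)$-framed $2$-handles to the tips of $H$. They cancel the
$1$-handles, so the result is $B^4$. To follow $c$ through a cancellation,
slide the two strands of $c$ that pass through the dotted circle over the
$2$-handle, and erase the cancelling pair. This puts a full left-handed twist
in the two strands. They are oppositely oriented, so the framing of $c$ is
unchanged and the two new crossings are positive. Each summand $c_0$ thus
becomes the twist knot with a positive clasp and two further positive
crossings, which is the right-handed trefoil. Hence $c$ becomes
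$J\subset\del B^4$ with framing $0$.

The composite is therefore obtained from $M\times[0,1]$ by gluing on one
$4$-ball for each component $\kappa$ of $L$, identifying framed tubular
neighbourhoods of $\kappa$ and $J$. Cut this solid torus along two meridian
discs into $3$-balls $B_1$ and $B_2$. Gluing along $B_1$ is a boundary sum
with $B^4$, which returns $M\times[0,1]$. Gluing along $B_2$ then amounts to
attaching the $2$-handle $B_2\times[0,1]$. Its framed attaching circle is made
of the remaining framed arcs of $\kappa$ and $J$, so it is $\kappa\#J$.
\end{proof}

The next lemma will give admissibility. Call a framed link in the boundary of
a compact connected $4$-manifold $A$ a \emph{homology basis} if its components
form a basis of $H_1(A)$ and $H_n(A)=0$ for $n\geq2$.

\begin{lemma}\label{basis}
If $L\subset\del A$ is a homology basis for $A$, then $L'$ is a homology basis
for $A\cup C(L)$.
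\end{lemma}
\begin{proof}
Let $B$ be the disjoint union of the kinky handles and $S$ the union of the
solid tori along which they are attached. The map
$H_1(S)\to H_1(A)\oplus H_1(B)$ is an isomorphism onto the first summand, and
$H_0(S)\to H_0(B)$ is an isomorphism. By Mayer--Vietoris, $A\cup C(L)$ has no
homology above degree one, and $H_1(B)$ maps isomorphically to its first
homology.
\end{proof}

\section{Floer homology and kinky handles}\label{floer}

Let $\F=\Z/2$, and let $\HFh(M)=\bigoplus_t\HFh(M,t)$ be the hat version of
Heegaard Floer homology over $\F$, summed over $Spin^c$ structures. It is
finite-dimensional, and $\HFh(S^3)=\F$. We use three formal properties.

\begin{enumerate}
\item[(A)] A cobordism $W$ induces a map $\Fh_W=\sum_\s\Fh_{W,\s}$. These maps
are invariant under diffeomorphisms and respect
composition~\cite[Section~3]{OSfour}.
\item[(B)] Let $\kappa\subset M$ be a framed knot with $0$-framed meridian
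$\mu$. Let $M_\kappa$ be the result of surgery on $\kappa$, and
$M_{\kappa+1}$ the result when the framing is raised by one. Then
$$\HFh(M)\xrightarrow{\ \Fh_{W(\kappa)}\ }\HFh(M_\kappa)
\xrightarrow{\ \Fh_{W(\mu_-)}\ }\HFh(M_{\kappa+1})$$
is exact (\cite[Section~9]{OSprop}, \cite{OSlect}).
\item[(C)] $\HFh(M\#M')\cong\HFh(M)\otimes\HFh(M')$ as vector
spaces~\cite[Section~6]{OSprop}.
\end{enumerate}

Strictly, the map in (A) depends on an arc joining basepoints in the two
ends~\cite{Ze}. We keep the basepoint $z$ away from all attaching regions and
handle slides, and use the arcs $\{z\}\times[0,1]$. All our diffeomorphisms
preserve these arcs.

We also use two computations of Ozsv\'ath and Szab\'o.

\begin{enumerate}
\item[(D)] Let $k\subset S^3$ be a knot with mirror image $\bar k$. The
integer invariant $\nu(k)$ equals $\tau(k)$ or $\tau(k)+1$. If
$\nu(k)\geq\nu(\bar k)$, then for integers $p>0$,
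$$\dim\HFh(S^3_p(k))=p+2\max(0,\,2\nu(k)-1-p)+r(k),$$
where $r(k)$ does not depend on $p$~\cite[Section~9, Proposition~9.6]{OSrat}.
The invariant $\tau$ is additive, changes sign under mirroring, and equals $1$
for the right-handed trefoil~\cite{OStau}.
\item[(E)] If $N$ fibres over the circle with oriented fibre $\Sigma$ of genus
$g\geq2$, there is a $Spin^c$ structure $t$ with
$\langle c_1(t),[\Sigma]\rangle=2-2g$ and
$HF^+(N,t)\cong\Z$~\cite[Theorem~5.2]{OSfib}.
\end{enumerate}

\begin{lemma}\label{inj}
For any closed $3$-manifold $M$, attaching a $2$-handle along a $(+1)$-framed
copy of $J$ contained in a ball induces an injective map on $\HFh(M)$.
\end{lemma}
\begin{proof}
Put $a_p=\dim\HFh(S^3_p(J))$ and $d=\dim\HFh(M)$. Since $\tau(J)=2$, we have
$\nu(J)\geq2$ and $\nu(\bar J)\leq-1$. So (D) gives $a_1-a_2=1$. By (B), our
map is the first arrow of an exact sequence
$$\HFh(M)\to\HFh(M\#S^3_1(J))\to\HFh(M\#S^3_2(J)).$$
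By (C), the three terms have dimensions $d$, $da_1$ and $da_2$. The first
arrow therefore has rank at least $da_1-da_2=d$.
\end{proof}

\begin{definition}
A framed link $L\subset M$ \emph{detects} a class $y\in\HFh(M)$ if
$\Fh_{W(L_-)}(y)\neq0$.
\end{definition}

A detected class is of course non-zero. The following is the main step.

\begin{proposition}\label{step}
If $L$ detects $y$, then $L'$ detects $\Fh_{C(L)}(y)$.
\end{proposition}
\begin{proof}
Beside each component of $L$ place a $(+1)$-framed copy of $J$, these copies
lying in disjoint balls that miss $L$. Let $V$ be the cobordism given by
attaching $2$-handles along $L_-$ and along all the copies of $J$. If we attach
the handles along $L_-$ first, the hypothesis and repeated use of
Lemma~\ref{inj} show that $\Fh_V(y)\neq0$.

Now slide each component of $L_-$ over its copy of $J$. This sums the
component with $J$ and raises its framing by one, so $L_-$ becomes $L\#J$. If
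we attach these handles first, we see that $\Fh_V$ factors through
$\Fh_{W(L\#J)}$. Hence, by Lemma~\ref{cap},
\[
\Fh_{W(L'_-)}\bigl(\Fh_{C(L)}(y)\bigr)=\Fh_{W(L\#J)}(y)\neq0.\qedhere
\]
\end{proof}

To return from $\HFh$ to the integral groups $HF^+_{red}$, consider
$$HF^+(M,t)\longrightarrow HF^+(M,t;\F)\overset{\delta}{\longrightarrow}
\HFh(M,t).$$
The first map is reduction modulo $2$. The second is the connecting map of
$0\to\widehat{CF}\to CF^+\overset{U}{\to}CF^+\to0$, so its kernel is the image
of $U$. As $U$ is invertible on $HF^\infty$, the composite kills the image of
$HF^\infty(M,t)$ and defines
$$\rho:HF^+_{red}(M,t)\to\HFh(M,t).$$
Cobordism maps come from $U$-equivariant chain maps on $CF^+$, whose
restrictions to $\widehat{CF}=\ker U$ give the hat maps. Therefore
\begin{equation}\label{nat}
\rho\circ F_{W,\s}=\Fh_{W,\s}\circ\rho.
\end{equation}

\section{An exotic $\R^4$}

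We now define $X$ and prove Theorem~\ref{main}.

\subsection{The manifold $X$}
Let $k$ be a fibred slice knot of genus at least $2$, for instance the square
knot. Let $Y$ be the complement in $B^4$ of an open tubular neighbourhood of a
slice disc. Its boundary is $N=S^3_0(k)$. Let $\mu\subset N$ be a $0$-framed
meridian of $k$. Define
$$K_1=Y,\quad L_1=\mu,\qquad K_{j+1}=K_j\cup C(L_j),\quad L_{j+1}=L_j',$$
and put $X=\bigcup_jK_j$ and $K=K_1$.

After absorbing the collars, $X$ is the interior of $Y$ with a Casson handle
attached along $\mu$, namely the one built entirely from copies of $H$. By
Freedman's theorem~\cite[Theorem~1.1]{Fr}, a Casson handle is homeomorphic to
an open $2$-handle relative to its framed attaching region. A $2$-handle
attached to $Y$ along $\mu$ restores the neighbourhood of the slice disc. So
$X$ is homeomorphic to $\inter B^4\cong\R^4$.

By Alexander duality, $\mu$ is a homology basis for $Y$. By Lemma~\ref{basis},
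every $K_j$ then has the homology of a wedge of circles. In particular
$H^2(K_j,M_j)\cong H_2(K_j)=0$, so $H^1(K_j)\to H^1(M_j)$ is onto. This map
factors through $H^1(W_{ij})$, and hence the exhaustion is admissible.

Since $H^2$ and $H^3$ vanish for $Y$, $K_j$ and $X$, Mayer--Vietoris shows that
the restrictions $H^2(W_{1j})\to H^2(N)$ and $H^2(X-\inter Y)\to H^2(N)$ are
isomorphisms. Every oriented $4$-manifold carries a $Spin^c$ structure. It
follows that each $Spin^c$ structure on $N$ extends uniquely over
$X-\inter Y$, and uniquely over each $W_{1j}$.

\subsection{Non-vanishing of the invariant}
We first find a class detected by $\mu$.

\begin{lemma}\label{start}
There are a $Spin^c$ structure $t$ on $N$ and $x\in HF^+_{red}(N,t)$ such that
$\mu$ detects $\rho(x)$.
\end{lemma}
\begin{proof}
The manifold $N$ fibres with fibre of genus at least $2$. Applying (E) to both
orientations of the fibre gives distinct $Spin^c$ structures $t_+$ and $t_-$
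with $HF^+(N,t_\pm)\cong\Z$. Let $x_\pm\in HF^+_{red}(N,t_\pm)$ be the images of
generators. By universal coefficients, $HF^+(N,t_\pm;\F)\cong\F$ is spanned by
the reduction of the generator. The action of $U$ on this group is nilpotent,
hence zero, so $\delta$ is injective on it. Thus $\rho(x_+)$ and $\rho(x_-)$
are non-zero. They lie in different summands of $\HFh(N)$, so they are linearly
independent.

By (B), applied to $k\subset S^3$ with framing $0$, the kernel of
$\Fh_{W(\mu_-)}$ is the image of $\HFh(S^3)=\F$. So it cannot contain both
$\rho(x_+)$ and $\rho(x_-)$.
\end{proof}

Take $t$ and $x$ as in the lemma, and let $\s$ be the extension of $t$ over
$X-\inter Y$. By Proposition~\ref{step} and induction, $L_j$ detects
$\Fh_{W_{1j}}(\rho(x))$ for every $j>1$. Now $\s$ gives the only $Spin^c$
structure on $W_{1j}$ extending $t$, so by~\eqref{nat},
$$\rho\bigl(F_{W_{1j},\s}(x)\bigr)=\Fh_{W_{1j},\s}(\rho(x))
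=\Fh_{W_{1j}}(\rho(x))\neq0.$$
Thus $x$ has non-zero image in every $HF^+_{red}(M_j,\s)$, and
$HE(X,\s)\neq0$.

Finally, let $\omega$ be any closed $2$-form on $X-K$. As $X$ is homeomorphic
to $\R^4$, some neighbourhood of the end inside $X-K$ is homeomorphic to
$S^3\times\R$, and $\omega$ is exact there. The twisted groups and maps depend
only on the cohomology class of $\omega$, the maps being defined up to units
$\pm T^r$ of $\Z[\R]$. So for large $i$ they are the untwisted groups and maps
tensored with the free abelian group $\Z[\R]$. Therefore
$$\underline{HE}(X,\s)\cong HE(X,\s)\otimes_\Z\Z[\R]\neq0,$$
and Theorem~\ref{main} is proved.\qed

\end{document}
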